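\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}\newcommand{\jt}{\langle t\rangle}
\newcommand{\Xr}{X^{\mathrm{ref}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\title[The Gevrey threshold for screened Vlasov--Poisson]{The Gevrey threshold for dispersion in the one-dimensional screened Vlasov--Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider solutions near vacuum of the one-dimensional Vlasov equation with attractive screened interaction. By a theorem of Wei, the density decays like $t^{-1}$ when the data are small in the Gevrey class of index $2$. We prove that this index is optimal. For every $s>2$, there are arbitrarily small Gevrey-$s$ data, supported in a fixed box, whose density exceeds $t^{-1}$ by a power of $t$ at a late time. Moreover, generic data in weighted Gevrey-$s$ spaces do not disperse at the linear rate. Thus the finite-regularity theory known in dimensions $d\ge2$ fails for $d=1$. The proof compares the characteristic flow with a finite-time modified reference flow that forms a caustic.
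\end{abstract}

\maketitle

\section{Introduction}

\subsection{Model description}

We study the Vlasov equation on the line,
\begin{equation}\label{VY}
\partial_tf+v\,\partial_xf+E_f\,\partial_vf=0,\qquad f(0)=f_0\ge0,
\end{equation}
for a distribution function $f(t,x,v)$ with force field
\[
E_f=G'*\rho_f,\qquad \rho_f(t,x)=\int_\R f(t,x,v)\,dv,\qquad G(x)=\tfrac12e^{-|x|}.
\]
Since $G$ is the Green function of $1-\partial_x^2$, this is the attractive \emph{screened Vlasov--Poisson system}, also called the \emph{Vlasov--Yukawa system}.

The Cauchy theory is standard, because $|E_f|\le\frac12\|f_0\|_{L^1}$ and $\partial_xE_f=G*\rho_f-\rho_f$. If $f_0\in C^1$ and $(1+|x|+|v|)^3(f_0+|\nabla f_0|)$ is bounded, there is a unique global classical solution. On bounded time intervals it has bounded density and depends continuously on the data. Smoothness and compact support are propagated.

The long-time behavior of small solutions of Vlasov equations has been studied since the work of Bardos and Degond \cite{BD}. Modified scattering was proved for the three-dimensional Coulomb force in \cite{CK,IPWW}, and for forces of longer range by Hong and Pankavich \cite{HP}; see also \cite{HX}. For screened interactions, Choi, Ha and Lee \cite{CHL} obtained dispersion in two dimensions. Iacobelli, Rossi and Widmayer \cite{IRW} proved free scattering for all $d\ge2$ with only a few Sobolev derivatives.

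The case $d=1$ is critical. There, \cite{IRW} gives a long-time result for analytic data. Wei \cite{Wei} then proved that data which are small in a Gevrey-$2$ norm satisfy
\begin{equation}\label{decay}
\|\partial_x^j\rho_f(t)\|_{L^\infty}\lesssim_j(1+t)^{-1-j},\qquad t\ge0,\quad j\ge0;
\end{equation}
see also the recent discussion in \cite{Huang}. To our knowledge, it has remained open whether this much regularity is needed, and in particular whether small Sobolev or Schwartz data disperse at the linear rate. We show that they need not, and that the threshold is exactly the Gevrey index $2$.

\subsection{Statement of the main results}

For $s>1$ and a weight $\omega\ge1$ on $\R^2$, let
\[
\|f\|_{s,\omega}:=\sup_{\nu\in\mathbb N_0^2}\frac{\|\omega\,\partial^\nu f\|_{L^\infty(\R^2)}}{(|\nu|!)^s}.
\]
We denote by $\mathcal G^s_\omega$ the closure, in this norm, of the nonnegative compactly supported functions of finite norm. It is a complete metric space. We also set $\mathcal B:=[-2,2]\times[-8,8]$.

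\begin{theorem}[Loss of dispersion]\label{thm1}
Let $s>2$ and $\max\{\frac56,\frac{5-s}3\}<\beta\le1$. For every $\eta>0$, there exist $f_0\ge0$ supported in $\mathcal B$ and a time $T_*\ge\eta^{-1}$ such that the solution of \eqref{VY} satisfies
\[
\|f_0\|_{s,1}\le\eta,\qquad \|\rho_f(T_*)\|_{L^\infty}\ge\eta^{-1}T_*^{-\beta}.
\]
\end{theorem}

Along a single solution, this loss typically occurs at arbitrarily late times.

\begin{theorem}[Generic failure of linear decay]\label{thm2}
Let $s>2$, write $z=(x,v)$, and assume one of the following:
\begin{enumerate}
\item $\omega(z)=\langle z\rangle^K$ with $K\ge3$, and $\beta<1$ is close enough to $1$, depending on $s$ and $K$;
\item $\omega(z)=\exp(\langle z\rangle^{1/2})$ and $\beta=1$.
\end{enumerate}
Then the data $f_0$ for which
\[
\limsup_{t\to\infty}\,t^\beta\|\rho_f(t)\|_{L^\infty}=\infty
\]
form a dense $G_\delta$ subset of $\mathcal G^s_\omega$. In particular, there are such data of arbitrarily small norm.
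\end{theorem}

To complete the picture, we record what happens when \eqref{decay} does hold. This part is a direct adaptation of \cite{HP}.

\begin{proposition}[Modified scattering]\label{prop:scat}
Let $f_0\in C^1_c(\R^2)$ be nonnegative, and suppose that \eqref{decay} holds for $j\le2$. Then $\mathbf A_t(v):=t^2E_f(t,tv)$ converges uniformly to a function $\mathbf A_\infty$, and there is $f^+\in L^\infty$ such that
\[
\big\|f\big(t,x+tv-\mathbf A_\infty(v)\log t,v\big)-f^+(x,v)\big\|_{L^\infty_{x,v}}\lesssim t^{-1/5},\qquad t\ge2.
\]
\end{proposition}

\begin{remark}[Sharpness and scope]
$(i)$ The data in Theorem \ref{thm1} are small in every weighted Sobolev norm, and those in Theorem \ref{thm2}\,(2) belong to the Schwartz class. Together with \cite{Wei}, these theorems identify $2$ as the threshold index for \eqref{decay}. Our proofs do not use \cite{Wei}.\\
$(ii)$ We treat only the attractive sign. The corresponding question for the repulsive force remains open. We do not claim that the range of $\beta$ is optimal, and we do not decide whether the density can fail to tend to zero.
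\end{remark}

\begin{remark}[Origin of the index $2$]
The following heuristic guides the proof. A solution of size $\eps$ spreads into a thin filament of density $\eps/t$. The filament cools faster than it dilutes, and so it becomes Jeans unstable, with growth rate $\sqrt{\eps/t}$. A modulation of frequency $k$ in $v$ grows until $t\sim k$, when its wavelength reaches the screening length. It is therefore amplified by about $e^{c\sqrt{\eps k}}$.
\end{remark}

Our method resembles that of \cite{HP}. There, the characteristic flow is compared by ODE estimates with a reference flow whose position component carries a self-consistent correction. The correction is computed at finite time instead of at $t=\infty$, and a separate PDE estimate controls the derivatives of the profile. We use a similar scheme to disprove dispersion. Our correction is the linear response of the filament to a tiny modulation, and it is tuned so that the reference flow almost folds at a finite time $T_*$. The true flow follows it up to $T_*$. The initial data are obtained by inverting a finite-time wave operator, with a PDE estimate for the profile.

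Several other ingredients have known antecedents. The fact that cold one-dimensional gravity is linear in Lagrangian variables until the first caustic underlies Zel'dovich's solution \cite{Zel}. Estimates in the spirit of Lemma \ref{lem:lip} appear in \cite{Hauray}. Playing the growth of a residual against that of the error is Grenier's strategy \cite{Grenier}, and our choice of $T_*$ is a simple form of Pliss' lemma. The necessity of high regularity was studied for Landau damping by Bedrossian \cite{Bed} and for Couette flow by Deng and Masmoudi \cite{DM}. Those works also prescribe the solution at an intermediate time, but their mechanism is a cascade of echoes.

\subsection{Organization of the paper}
Section \ref{sec2} proves Gevrey bounds for the profile and produces the initial data. The modified reference flow is constructed in Section \ref{sec3} and compared with the true flow in Section \ref{sec4}. The main results are proved in Section \ref{sec5}.

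\subsection{Notation}
We write $\langle z\rangle=\max\{1,|z|\}$ and $\hat g(\eta)=\int g(y)e^{-iy\eta}dy$, and $\|\cdot\|$ denotes the supremum norm. The \emph{profile} of $f$ is $p(t,y,v):=f(t,y+tv,v)$.

In Sections \ref{sec2}--\ref{sec4}, we fix $s>2$ and $\gamma,\theta>0$ such that
\begin{equation}\label{exponents}
\theta<\frac1{10},\qquad 2\gamma<\frac{1-\theta}2,\qquad\frac{1+\gamma}s<\frac{1-\theta}2 .
\end{equation}
The parameter $T$ is always sufficiently large, and we set
\[
\eps=T^{-\theta},\quad \kappa=T^\gamma,\quad k_0=\kappa T,\quad T_0=\sqrt T,\quad n=\sqrt{\eps T},\quad\Lambda(t)=2\sqrt{\eps t}.
\]
Thus $\kappa^2$ and $k_0^{1/s}$ are $o(n)$, while $n=\sqrt\eps\,T_0=o(T_0)$ and $\eps T_0\ge T^{2/5}$. Implicit constants do not depend on $T$ or on the order of differentiation.

\section{Gevrey bounds for the profile}\label{sec2}

We fix two functions of Gevrey index $1+\theta/4$. The first is a cutoff $0\le\chi\le1$, equal to $1$ on $[-6,6]$ and supported in $[-7,7]$. The second is $g(y)=c\,e^{-y^2}(g_1*g_1)(y)$, where $g_1\ge0$ is even, nonzero, of the same index and supported in $[-\frac12,\frac12]$. We choose $c$ so that $\int g=1$. Then $\supp g\subset[-1,1]$, and $\hat g$ is the convolution of $|\hat g_1|^2$ with a Gaussian. Hence
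\begin{equation}\label{ghat}
0<\hat g\le\hat g(0)=1,\qquad e^{-\eta^2}\lesssim\hat g(\eta)\lesssim e^{-|\eta|^{3/4}} .
\end{equation}
Let $\psi(v):=g(v)\sin(k_0v)$. For $0\le\delta\le e^{-n}$, we prescribe at time $T_0$ the nonnegative profile
\begin{equation}\label{seed}
p(T_0,y,v)=\eps\,g(y)\big(\chi(v)+\delta\psi'(v)\big).
\end{equation}
For the proof of Theorem \ref{thm2}, we allow an external field $-\sigma(t)e^{-x}$, where $\sigma$ belongs to
\[
\Sigma:=\big\{\sigma\in C([0,T_0]):\ |\sigma(t)|\le T^{-1}e^{-20t}\big\}.
\]

\begin{proposition}[Gevrey bounds]\label{prop:gev}
The following statements hold.
\begin{enumerate}
\item Let $\bar f$ solve the equation in \eqref{VY} and satisfy \eqref{seed} with $\delta=0$. Then
\[
\|\partial_x^jE_{\bar f}(t)\|\lesssim\eps\,t^{-2-j},\qquad j=0,1,\quad T_0\le t\le T.
\]
\item For $\sigma\in\Sigma$ and $0\le\delta\le e^{-n}$, the Vlasov equation with force $E_f-\sigma(t)e^{-x}$ has a unique compactly supported solution $f^\sigma\ge0$ on $[0,T_0]$ satisfying \eqref{seed}. Moreover,
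\[
\supp f^\sigma(0)\subset\mathcal B,\qquad\|f^\sigma(0)\|_{s,1}\lesssim\eps,
\]
and the map $\sigma\mapsto f^\sigma(0)\in C^1$ is continuous.
\end{enumerate}
\end{proposition}

We use weights that are almost analytic up to an order $m_*\ge1$ and of index $s$ beyond it:
\[
M_m:=(m!)^{1+\theta/2}L_m,\qquad L_m:=\prod_{m_*<l\le m}l^{\,s-1-\theta/2}.
\]
They satisfy $(m!)^{1+\theta/2}\le M_m\le(m!)^s\le(m_*!)^sM_m$.

\begin{lemma}[Product inequality]\label{lem:comb}
If $i,j\ge1$ and $m=i+j-1$, then, uniformly in $m_*$,
\[
\binom mj\frac{M_iM_j}{M_m}\lesssim\frac mj .
\]
\end{lemma}

\begin{proof}
The ratios $L_{l+1}/L_l$ are nondecreasing and $L_1=1$, so $L_iL_j\le L_m$. The left side is therefore at most $i\,(i!j!/m!)^{\theta/2}$. With $r=\min\{i,j\}$ and $R=\max\{i,j\}$,
\[
\frac{i!\,j!}{m!}=\prod_{l=2}^r\frac l{R+l-1}\le\Big(\frac23\Big)^{r-1}.
\]
Hence the left side is $\lesssim i/r\le m/j$.
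\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gev}]
We prove both parts together. Put $S=T$ and $\sigma=\delta=0$ in case (1), and $S=T_0$ in case (2), so that always $t\le S$. In case (2), we truncate the external field outside $|x|\le20\jt$ to obtain a smooth solution. Its support will never meet the truncated region.

Let $m_*=\lceil\eps^{3/4}S\rceil$ and
\[
\lambda(t)=2-\frac1{1+\log T}\bigg|\int_{T_0}^t\frac{d\tau}{\langle\tau\rangle}\bigg|\in[1,2].
\]
Set $p_m(t)=\max_{|\nu|=m}\|\partial^\nu p(t)\|$ and $\tilde p_m=\lambda^mp_m/M_m$. For an arbitrary integer $\bar m\ge\max\{m_*,2\}$, define
\[
Z=\sum_{m\le\bar m}\tilde p_m,\qquad Z_1=\sum_{m\le\bar m}m\,\tilde p_m .
\]

\emph{Step 1: the size at time $T_0$.} The term $\eps g\chi$ contributes $O(\eps)$ to $Z(T_0)$, since $M_m\ge(m!)^{1+\theta/2}$. By the Leibniz rule, the derivatives of order $m$ of $g(y)\psi'(v)$ are bounded by
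\[
C^{m+1}\sum_{l+j=m+1}k_0^l\,(j!)^{1+\theta/4}.
\]
Also $(l!j!)^s\le C^{m+1}(m!)^s\le C^{m+1}(m_*!)^sM_m$. In case (2), the modulation thus contributes at most
\[
C\eps\delta\,(m_*!)^s\sum_{l\ge0}\frac{(Ck_0)^l}{(l!)^s}\le\eps\delta\exp\big(Cm_*\log T+Ck_0^{1/s}\big)=\eps\delta\,e^{o(n)},
\]
because $m_*\le\eps^{1/4}n+1$. We conclude that $Z(T_0)\le C_0\eps$, with $C_0$ independent of $\bar m$ and $T$.

\emph{Step 2: a differential inequality.} Let $E$ be the total force. The profile solves
\begin{equation}\label{profile}
\partial_tp+E(t,y+tv)\,(\partial_v-t\partial_y)p=0 .
\end{equation}
Suppose that $\supp p(t)\subset\mathcal B$. From $\rho_f(t,x)=\int p(t,x-tv,v)\,dv$ we get
\[
\partial_x^j\rho_f=\int(\partial_y^jp)(t,x-tv,v)\,dv=t^{-j}\int(\partial_v^jp)(t,x-tv,v)\,dv,
\]
and therefore $\|\partial_x^j\rho_f\|\lesssim\jt^{-1-j}p_j$. Since $\|G\|_{L^1}=\|G'\|_{L^1}=1$,
\begin{equation}\label{field}
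\jt^{j+1}\|\partial_x^jE_f\|\lesssim\min\{\jt^{-1}p_{j+1},\,p_j\}.
\end{equation}
On the support, every $x$-derivative of the external field is $O(T^{-1}e^{-12t})$.

Let $e_j=2\jt^{j+1}\sup_{|x|\le2+8t}|\partial_x^jE|$. Differentiating \eqref{profile} and integrating along characteristics, we find, for almost every $t$,
\[
|p_m'|\le\sum_{j=1}^m\binom mj e_j\,p_{m-j+1}.
\]
For $j<m_*$, we use the first bound in \eqref{field}, together with $M_{j+1}/M_j\lesssim j\,m_*^{\theta/2}\lesssim j\,\eps^{-3/4}$. For $j\ge m_*$, we use the second bound and $1/j\le\eps^{-3/4}/\jt$. This gives
\[
\frac{\lambda^je_j}{jM_j}\lesssim\frac{\eps^{-3/4}}{\jt}\,\tilde p_{j'}+\frac{\jt e^{-12t}}T\,\frac{(2\jt)^j}{j\cdot j!},
\]
where $j'=j+1$ if $j<m_*$, and $j'=j$ otherwise. In particular, $j'\le\bar m$ whenever $j\le\bar m$. Write $m=i+j-1$, and note that $m\le i+j$ and $m\le ij$. Lemma \ref{lem:comb} yields
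\[
\sum_{m\le\bar m}\frac{\lambda^m|p_m'|}{M_m}\lesssim\sum_{\substack{i,j\ge1\\ i+j-1\le\bar m}}m\,\tilde p_i\,\frac{\lambda^je_j}{jM_j}\lesssim\frac{\eps^{-3/4}Z+T^{-1}}{\jt}\,Z_1 .
\]
As $t$ moves away from $T_0$, the decrease of $\lambda$ contributes at most $-Z_1/(2\jt(1+\log T))$ to the rate of change of $Z$. Since $\eps^{1/4}\log T\to0$, the quantity $Z$ does not increase as long as $Z\le2C_0\eps$ and $\supp p\subset\mathcal B$.

\emph{Step 3: conclusion.} Under the same two conditions, \eqref{field} shows that the characteristics of \eqref{profile} in the support move by $O(\eps\log T)$. By continuity, $Z\le C_0\eps$ and $\supp p\subset\mathcal B$ on the whole time interval. As $\bar m$ is arbitrary,
\[
p_m(t)\le C_0\eps M_m\le C_0\eps(m!)^s\qquad\text{for all }m.
\]
This gives the bounds in (2), and (1) follows from \eqref{field}. Continuity in $\sigma$ follows from these uniform bounds by compactness and uniqueness.
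\end{proof}

\section{Construction of the modified reference flow}\label{sec3}

From now on $T_0\le t\le T$, and particles are labelled by $z=(y,v)\in\Omega:=[-1,1]\times\R$. We introduce
\[
X^0(t,z)=y+tv,\qquad d\mu=\eps g(y)\chi(v)\,dy\,dv,\qquad d\mu_0=\eps g(y)\,dy\,dv .
\]
The force generated by a configuration $Y:\Omega\to\R$ with mass distribution $\nu$ is
\[
\F_\nu[Y](z):=\int G'\big(Y(z)-Y(z')\big)\,d\nu(z').
\]
We abbreviate $\F=\F_\mu$ and $\F_0=\F_{\mu_0}$. The homogeneous filament is force free, that is, $\F_0[X^0]=0$.

We will use the following form of Gr\"onwall's inequality. For bounded $u\ge0$ and $c>0$,
\begin{equation}\label{gronwall}
u(t)\le u_0t+c^2\int_{T_0}^t(t-\tau)\frac\eps\tau u(\tau)\,d\tau\quad\Longrightarrow\quad u(t)\le u_0\,t\,e^{c\Lambda(t)} .
\end{equation}
Indeed, $W=te^{c\Lambda}$ is a supersolution, since $W''\ge c^2\eps W/t$, $W(T_0)\ge T_0$ and $W'(T_0)\ge1$.

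\subsection{Estimates for the force}

Both estimates below rest on the identity
\begin{equation}\label{split}
G'(d+r)-G'(d)=-\tfrac12\big(\sgn(d+r)-\sgn d\big)+\int_0^rG(d+r')\,dr' .
\end{equation}

\begin{lemma}[Lipschitz bound]\label{lem:lip}
Suppose that the pushforward $Y_\#\nu$ has density at most $R$, and that $|\tilde Y-Y|\le u$ on $\{z\}\cup\supp\nu$. Then
\[
\big|\F_\nu[\tilde Y](z)-\F_\nu[Y](z)\big|\le2e^{2u}Ru .
\]
\end{lemma}

\begin{proof}
Let $\varphi=\tilde Y-Y$, $d=Y(z)-Y(z')$ and $r=\varphi(z)-\varphi(z')$. Then $-r_-\le r\le r_+$, where $r_\pm=u\pm\varphi(z)\in[0,2u]$. The right side of \eqref{split} is at most $\mathbf 1_{\{0\le d\le r_-\}}+r_+e^{2u}G(d)$. Its $\nu$-integral is at most $R(r_-+e^{2u}r_+)\le2e^{2u}Ru$. The lower bound is symmetric.
\end{proof}

The linearization of $\F_0$ at $X^0$ is
\[
\mathcal L_t\varphi(z):=\frac\eps t\big(\bar\varphi-G*\bar\varphi\big)(y+tv),\qquad\bar\varphi(x):=\int g(y')\,\varphi\Big(y',\frac{x-y'}t\Big)dy' .
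\]
The next lemma shows that it stays accurate for large compressions, provided that particles at the same position are displaced by nearly the same amount.

\begin{lemma}[Linearization error]\label{lem:quad}
Suppose that $\|\varphi\|\le1$ and $\|\partial_v\varphi\|\le Ht$ with $H<1$. Suppose also that $|\varphi(z)-\varphi(z')|\le\Delta$ whenever $X^0(t,z)=X^0(t,z')$. Then
\[
\big\|\F_0[X^0+\varphi]-\mathcal L_t\varphi\big\|\lesssim\frac\eps t\Big(\frac{H\Delta}{1-H}+\|\varphi\|^2\Big).
\]
\end{lemma}

\begin{proof}
Put $x=X^0(t,z)$, and apply \eqref{split} with $d=x-X^0(t,z')$ and $r=\varphi(z)-\varphi(z')$. The last term in \eqref{split} equals $rG(d)+O(r^2G(d))$. Its $\mu_0$-integral is
\[
\frac\eps t\big(\varphi(z)-G*\bar\varphi(x)\big)+O\Big(\frac\eps t\|\varphi\|^2\Big).
\]
For fixed $y'$, both $d$ and $d+r$ are strictly decreasing in $v'$. Let $v_0$ and $v_1$ be their zeros. The sign term in \eqref{split} integrates to $-\eps\int g(y')(v_1-v_0)\,dy'$. Now $t(v_1-v_0)=\varphi(z)-\varphi(y',v_1)$, which implies $t|v_1-v_0|\le\Delta/(1-H)$ and
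\[
\big|t(v_1-v_0)-\big(\varphi(z)-\varphi(y',v_0)\big)\big|\le\frac{H\Delta}{1-H}.
\]
The sign term thus contributes $\frac\eps t(\bar\varphi(x)-\varphi(z))$, up to the stated error. Adding the two contributions proves the lemma.
\end{proof}

\subsection{The finite-time correction}

For $k\in I:=[k_0/2,2k_0]$, set $\Gamma_k(t)=\frac\eps t\frac{k^2}{t^2+k^2}$, and let $b_k$ solve the Volterra equation
\begin{equation}\label{volterra}
b_k(t)=t\,\hat g\Big(\frac kt\Big)+\int_{T_0}^t(t-\tau)\,\Gamma_k(\tau)\,\hat g\Big(\frac kt-\frac k\tau\Big)b_k(\tau)\,d\tau .
\end{equation}
Define
\[
a_k(t,y):=t+\int_{T_0}^t(t-\tau)\,\Gamma_k(\tau)\,e^{iky/\tau}b_k(\tau)\,d\tau,\qquad c_k(t):=a_k(t,0).
\]
Then $b_k(t)=\int g(y)e^{-iky/t}a_k(t,y)\,dy$. It follows that $\varphi=e^{ikv}a_k(t,y)$ solves $\partial_t^2\varphi=\mathcal L_t\varphi$. By \eqref{ghat}, we have $0<b_k\le c_k$ and $|a_k|\le c_k$.

\begin{lemma}[Jeans growth]\label{lem:jeans}
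For $k\in I$, we have $c_k(t)\le te^{\Lambda(t)}$ and $c_k(T)\ge e^{0.97\Lambda(T)}$.
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{gronwall}. For the lower bound, let $q=0.99$ and fix $J$ with $\int_0^Jre^{-qr}dr>1$. Put $t_1=10^{-4}T$ and $t_2=t_1+JT/n$.

Let $t\in[t_2,T]$, and suppose that $r:=(t-\tau)\sqrt{\eps/t}\in[0,J]$. Then $\tau\ge t_1$, and uniformly as $T\to\infty$,
\[
\Gamma_k(\tau)=(1+o(1))\frac\eps t,\qquad\Big|\frac kt-\frac k\tau\Big|\lesssim\frac\kappa n=o(1),\qquad\Lambda(t)-\Lambda(\tau)=r+o(1).
\]
Changing variables from $\tau$ to $r$, we obtain
\begin{equation}\label{sub}
\int_{t_1}^t(t-\tau)\Gamma_k(\tau)\,\hat g\Big(\frac kt-\frac k\tau\Big)e^{q\Lambda(\tau)}d\tau>e^{q\Lambda(t)},\qquad t_2\le t\le T.
\end{equation}
By \eqref{ghat} and \eqref{volterra}, $b_k>e^{-C\kappa^2}$ on $[t_1,t_2]$. The inequality
\[
b_k(t)>e^{-C\kappa^2}e^{q(\Lambda(t)-\Lambda(t_2))}
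\]
therefore holds on $[t_1,t_2]$, and by \eqref{sub} it cannot fail at a first later time. Since $\Lambda(t_2)=0.01\Lambda(T)+O(1)$, $\Lambda(T)=2n$ and $\kappa^2=o(n)$, the claim follows.
\end{proof}

Let $\alpha(k)=\hat g(k-k_0)/2\pi>0$. By \eqref{ghat} and Fourier inversion,
\begin{equation}\label{band}
\Big|\int_I\alpha(k)\sin(kv)\,dk-\psi(v)\Big|\le e^{-T^{3/4}},\qquad\int_I\alpha(k)\,dk=g(0)+o(1).
\end{equation}
The function $B(t):=t^{-1}\int_I\alpha(k)\,k\,c_k(t)\,dk$ thus satisfies
\[
B(t)\lesssim k_0e^{\Lambda(t)},\qquad B(T)\ge e^{0.97\Lambda(T)}.
\]
We choose $T_*\in[T_0,T]$ to maximize $B(t)e^{-0.9\Lambda(t)}$, and we set
\[
\Lambda_*:=\Lambda(T_*),\qquad\delta:=\frac{1-1/n}{B(T_*)},\qquad H(t):=\Big(1-\frac1n\Big)e^{-0.9(\Lambda_*-\Lambda(t))}.
\]
The maximum is at least $e^{0.14n}$ and at most $Ck_0e^{0.1\Lambda_*}$. Hence $\Lambda_*\ge1.2n$, and
\begin{equation}\label{Tstar}
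T_*\ge T/3,\qquad\delta\le e^{-0.9\Lambda_*}\le e^{-n},\qquad\delta B(t)\le H(t)\quad\text{on }[T_0,T_*].
\end{equation}
This value of $\delta$ is used in \eqref{seed} from now on. Our correction is
\[
\xi(t,y,v):=-\delta\int_I\alpha(k)\operatorname{Im}\big(e^{ikv}a_k(t,y)\big)\,dk,
\]
which solves $\partial_t^2\xi=\mathcal L_t\xi$.

\begin{lemma}[Bounds for the correction]\label{lem:xi}
For $T_0\le t\le T_*$ and $(y,v)\in\Omega$,
\[
\|\partial_v\xi(t)\|\le tH(t),\qquad\|\xi(t)\|\le\frac{2H(t)}\kappa,\qquad\Big|\xi(t,y,v)-\xi\Big(t,0,v+\frac yt\Big)\Big|\lesssim\frac{H(t)}{\sqrt{\eps t}} .
\]
\end{lemma}

\begin{proof}
The first two bounds follow from $|a_k|\le c_k$ and \eqref{Tstar}. For the third, $|y|\le1$ gives
\[
|a_k(t,y)-e^{iky/t}c_k(t)|\le2t+\int_{T_0}^t(t-\tau)\frac\eps\tau\,\frac{k(t-\tau)}{t\tau}\,c_k(\tau)\,d\tau .
\]
The difference in question is therefore at most
\[
C\delta t+\int_{T_0}^t\frac{\eps(t-\tau)^2}{t\tau}H(\tau)\,d\tau .
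\]
By concavity of $\Lambda$, we have $H(\tau)\le H(t)e^{-0.9(t-\tau)\sqrt{\eps/t}}$. The range $\tau\ge t/2$ contributes $O(H(t)/\sqrt{\eps t})$. The remaining range and the term $\delta t$ are $O(H(t)T^2e^{-0.45\sqrt{\eps t}})$, which is smaller because $\eps t\ge T^{2/5}$.
\end{proof}

\subsection{The reference flow and its residual}

Let $\bar f$ be the solution in Proposition \ref{prop:gev}\,(1). Let $\bar X(t,z)$ be its characteristic with position $y+T_0v$ and velocity $v$ at time $T_0$, so that $\partial_t^2\bar X=E_{\bar f}(t,\bar X)=\F[\bar X]$. Put $\zeta=\bar X-X^0$. Integrating this equation and its $v$-derivative, we obtain from Proposition \ref{prop:gev}\,(1) that
\begin{equation}\label{zeta}
\|\zeta(t)\|+\|\partial_v\zeta(t)\|\lesssim\eps t/T_0 .
\end{equation}
The position component of the \emph{modified reference flow} is
\[
\Xr:=\bar X+\xi=y+tv+\zeta+\xi .
\]
The term $\zeta$ comes from the two ends of the filament, and $\xi$ from its middle. They hardly overlap.

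\begin{lemma}[Localization]\label{lem:loc}
For $T_0\le t\le T$,
\[
|\xi|+|\partial_t^2\xi|\le e^{-T_0/3}\ \text{ if }|v|\ge2,\qquad|\zeta|+|\partial_t^2\zeta|\le e^{-T_0/3}\ \text{ if }|v|\le4 .
\]
\end{lemma}

\begin{proof}
Let $Y=X^0+\vartheta\zeta$ with $0\le\vartheta\le1$. By \eqref{zeta}, $\partial_vY\ge t/2$ and
\[
T_0|v-v'|\le|Y(z)-Y(z')|+3.
\]
By \eqref{split}, the derivative of $\F$ at $Y$ is
\begin{align*}
D\F[Y]\varphi(z)&=\int G\big(Y(z)-Y(z')\big)\big(\varphi(z)-\varphi(z')\big)\,d\mu(z')\\
&\quad-\eps\int g(y')\chi(v_1)\frac{\varphi(z)-\varphi(y',v_1)}{\partial_vY(y',v_1)}\,dy',
\end{align*}
where $Y(y',v_1)=Y(z)$. The operator $\mathcal L_t$ is given by the same formula with $\vartheta=0$ and $\chi\equiv1$. If $\log w(v)$ is Lipschitz with constant $T_0/2$, then $w(v)\lesssim w(v')e^{|Y(z)-Y(z')|/2}$. Therefore
\begin{equation}\label{weighted}
\|w\,D\F[Y]\varphi\|+\|w\,\mathcal L_t\varphi\|\lesssim\frac\eps t\|w\varphi\| .
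\end{equation}

For $\xi$, take $\log w=\frac{T_0}2\min\{(|v|-1)_+,1\}$. We have
\begin{equation}\label{xiint}
\xi(t)=-\delta t\int_I\alpha(k)\sin(kv)\,dk+\int_{T_0}^t(t-\tau)\mathcal L_\tau\xi(\tau)\,d\tau .
\end{equation}
By \eqref{band}, the first term has weighted norm $O(t)$. Then \eqref{weighted} and \eqref{gronwall} give $\|w\xi\|+\|w\partial_t^2\xi\|\lesssim Te^{Cn}$.

For $\zeta$, take $\log w=\frac{T_0}2\min\{(5-|v|)_+,1\}$. If $|v|\le5$, then $|\F[X^0]|=|\F[X^0]-\F_0[X^0]|\lesssim e^{-t}$. Hence $\|w\F[X^0]\|\lesssim1$. Since
\[
\partial_t^2\zeta=\F[X^0]+\int_0^1D\F[X^0+\vartheta\zeta]\zeta\,d\vartheta
\]
with zero data at $T_0$, we similarly get $\|w\zeta\|+\|w\partial_t^2\zeta\|\lesssim T^2e^{Cn}$.

In each case, $w=e^{T_0/2}$ on the set in question. The lemma follows because $n=o(T_0)$.
\end{proof}

Set $P(t):=e^{-1.7(\Lambda_*-\Lambda(t))}$.

\begin{proposition}[Modified reference flow]\label{prop:ref}
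For $T_0\le t\le T_*$, the measure $\Xr(t)_\#\mu$ has density at most $\dfrac{1.02\,\eps}{t(1-H(t))}$, and
\[
\big\|\F[\Xr]-\partial_t^2\Xr\big\|\lesssim\frac\eps{t(1-H(t))}\,\frac{P(t)}{\kappa^2}.
\]
\end{proposition}

\begin{proof}
We have $1-H\ge1/n$ and $\eps/T_0=o(1/n)$. By \eqref{zeta} and Lemma \ref{lem:xi}, $\partial_v\Xr\ge0.99\,t(1-H)$. This gives the density bound.

Let $|v|\le3$. Labels with $|v'|\ge4$ contribute $O(e^{-t/2})$ to both $\F[\Xr](z)$ and $\F_0[X^0+\xi](z)$. On the other labels, $\mu=\mu_0$ and the two configurations differ by at most $e^{-T_0/3}$. By Lemmas \ref{lem:lip} and \ref{lem:loc}, the residual at $z$ equals $\F_0[X^0+\xi]-\mathcal L_t\xi$ up to an error of at most $e^{-T_0/4}$.

Let $|v|\ge3$. The residual is $\F[\bar X+\xi]-\F[\bar X]-\partial_t^2\xi$. Labels with $|v'|\le2$ contribute $O(e^{-t/2})$, and $|\xi|\le e^{-T_0/3}$ on the others. The same lemmas bound the residual by $e^{-T_0/4}$.

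Finally, Lemmas \ref{lem:quad} and \ref{lem:xi} give
\[
\big\|\F_0[X^0+\xi]-\mathcal L_t\xi\big\|\lesssim\frac{\eps H^2}{t(1-H)}\Big(\frac1{\sqrt{\eps t}}+\frac1{\kappa^2}\Big).
\]
Here $H^2\le Pe^{-0.1(\Lambda_*-\Lambda(t))}$. Considering the cases $\Lambda(t)\ge\Lambda_*/2$ and $\Lambda(t)\le\Lambda_*/2$ separately, we see that $H^2/\sqrt{\eps t}\lesssim P/n\le P/\kappa^2$. The error $e^{-T_0/4}$ is admissible because $P\ge e^{-3.4n}$.
\end{proof}

\section{Comparison with the reference flow}\label{sec4}

We now show that the true flow stays close to the reference flow until $T_*$, and hence inherits its compression.

\begin{proposition}[Concentration]\label{prop:conc}
Let $f$ be a compactly supported classical solution on $[T_0,T_*]$ of the Vlasov equation with force $E_f+E_{\mathrm{ext}}$. Suppose that $|E_{\mathrm{ext}}|\le e^{-T_0}$ on the support of $f$, and that \eqref{seed} holds with $\delta$ as in Section \ref{sec3}. Then
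\[
\|\rho_f(T_*)\|\gtrsim T^{-1-\theta+2\gamma/3}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: labels.} The map $v\mapsto v+\delta\psi(v)$ is a diffeomorphism of $\R$, equal to the identity outside $[-1,1]$. Its inverse satisfies
\[
v^\flat(v)=v-\delta\psi(v)+O(k_0\delta^2).
\]
The profile \eqref{seed} is the pushforward of $\mu$ under $(y,v)\mapsto(y,v^\flat)$. For $z\in\supp\mu$, let $X(t,z)$ be the characteristic of $f$ with position $y+T_0v^\flat$ and velocity $v^\flat$ at time $T_0$. Then $\rho_f(t)=X(t)_\#\mu$ and
\[
X(t)=y+tv^\flat+\int_{T_0}^t(t-\tau)\big(\F[X]+E_{\mathrm{ext}}(\tau,X)\big)\,d\tau .
\]
Let $u(t)=\sup_{\supp\mu}|X(t)-\Xr(t)|$. By \eqref{band}, \eqref{xiint} and \eqref{Tstar}, the parts of $X$ and $\Xr$ that are affine in $t$ differ by at most
\[
t\big(Ck_0\delta^2+e^{-T^{3/4}}\big)\le\kappa^{-2}P(t).
\]
As long as $u\le1/100$, Lemma \ref{lem:lip} and Proposition \ref{prop:ref} therefore give
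\begin{equation}\label{uineq}
u(t)\le\frac{P(t)}{\kappa^2}+\int_{T_0}^t\frac{(t-\tau)\,\eps}{\tau(1-H(\tau))}\Big(2.1\,u(\tau)+C\frac{P(\tau)}{\kappa^2}\Big)d\tau .
\end{equation}

\emph{Step 2: small compression.} Since $P''=\frac\eps t\big(2.89-\frac{0.85}{\sqrt{\eps t}}\big)P\ge2.8\frac\eps tP$ and $P,P'\ge0$,
\begin{equation}\label{Pint}
\int_{T_0}^t(t-\tau)\frac\eps\tau P(\tau)\,d\tau\le\frac{P(t)}{2.8}.
\end{equation}
Define $t_3$ by $H(t_3)=1/15$. On $[T_0,t_3]$ we have $2.1/(1-H)\le2.25$. For $t\le t_3$, the quantity $U=\sup_{[T_0,t]}u/P$ thus satisfies
\[
U\le C\kappa^{-2}+\frac{2.25}{2.8}\,U.
\]
Hence $u\lesssim\kappa^{-2}P$ on $[T_0,t_3]$.

\emph{Step 3: up to the caustic.} Since $\Lambda'\ge n/T$, we have $T_*-t_3\lesssim T/n$, and $1-H(\tau)\gtrsim(T_*-\tau)n/T$ on $[t_3,T_*]$. Consequently,
\[
\frac{(t-\tau)\,\eps}{\tau(1-H(\tau))}\lesssim\frac\eps n=\frac nT,\qquad t_3\le\tau\le t\le T_* .
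\]
By Step 2 and \eqref{Pint}, the part of the integral in \eqref{uineq} over $[T_0,t_3]$ is $O(\kappa^{-2})$. Thus
\[
u(t)\lesssim\kappa^{-2}+\frac nT\int_{t_3}^tu(\tau)\,d\tau,\qquad t_3\le t\le T_*.
\]
Gr\"onwall's inequality gives $u\lesssim\kappa^{-2}$. By continuity, the condition $u\le1/100$ never fails, and
\begin{equation}\label{close}
\sup_{T_0\le t\le T_*}u(t)\lesssim\kappa^{-2}.
\end{equation}

\emph{Step 4: the compressed mass.} Consider the labels in $\supp\mu$ for which $x:=y+T_*v$ satisfies $|x|\le\kappa^{-4/3}$. Their total mass is $2\eps\kappa^{-4/3}/T_*$. By \eqref{close} and Lemmas \ref{lem:xi} and \ref{lem:loc},
\[
X(T_*,z)=x-\delta\int_I\alpha(k)\,c_k(T_*)\sin\Big(\frac{kx}{T_*}\Big)dk+O(\kappa^{-2}).
\]
We have $\delta B(T_*)=1-1/n$, and $k/T_*\le6\kappa$ on $I$. Taylor's formula for the sine yields
\[
|X(T_*,z)|\lesssim\frac{|x|}n+\kappa^2|x|^3+\kappa^{-2}\lesssim\kappa^{-2}.
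\]
All this mass lies in an interval of length $O(\kappa^{-2})$. Hence $\|\rho_f(T_*)\|\gtrsim\eps\kappa^{2/3}/T$.
\end{proof}

\section{Proof of the main results}\label{sec5}

\subsection{Proof of Theorem \ref{thm1}}
The assumption on $\beta$ allows us to choose $\gamma$ with
\[
\tfrac32(1-\beta)<\gamma<\min\big\{\tfrac14,\tfrac{s-2}2\big\}.
\]
For small $\theta$, both \eqref{exponents} and
\begin{equation}\label{gain}
\beta-1-\theta+\tfrac{2\gamma}3>0
\end{equation}
hold. Let $f_0=f^\sigma(0)$ with $\sigma=0$. By Proposition \ref{prop:gev}, $f_0$ is supported in $\mathcal B$ and $\|f_0\|_{s,1}\lesssim T^{-\theta}$. By Proposition \ref{prop:conc}, \eqref{Tstar} and \eqref{gain}, both $T_*$ and $T_*^\beta\|\rho_f(T_*)\|$ tend to infinity with $T$. \qed

\subsection{Proof of Theorem \ref{thm2}}
Choose $\gamma,\theta$ satisfying \eqref{exponents} and $\theta<\gamma/3$. In case (1), we require $K(1-\beta)<\theta$. Then \eqref{gain} holds in both cases. For $N\in\mathbb N$, let
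\[
\mathcal D_N=\big\{f_0\in\mathcal G^s_\omega:\ \|\rho_f(t)\|\le N\jt^{-\beta}\text{ for all }t\ge0\big\}.
\]
These sets are closed, by continuous dependence. Since densities are bounded on bounded time intervals, the set in the theorem is the complement of $\bigcup_N\mathcal D_N$. By Baire's theorem, it suffices to show that each $\mathcal D_N$ has empty interior.

Suppose instead that $\mathcal D_N$ contains a ball centered at a compactly supported $h_0$. For all data in this ball, $\|E_f(t)\|\le N\jt^{-\beta}$. On $[0,T]$, every velocity therefore changes by at most
\[
D:=N\int_0^T\jt^{-\beta}dt\ge\log T .
\]
For $\sigma\in\Sigma$, consider the data
\[
h_0(x,v)+f^\sigma(0,x-10D,v-10D).
\]
The second term has norm $O(\eps\sup_{|z|\le20D}\omega)$. This is $O(T^{-\theta+K(1-\beta)})$ in case (1) and $O(T^{-\theta}e^{C\sqrt{\log T}})$ in case (2). For large $T$, these data lie in the ball for every $\sigma\in\Sigma$.

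We pass to the Galilean frame in which the second term is $f^\sigma(0)$. Write the solution as $h+f$, where $h$ and $f$ are the transports of the two terms by the full characteristic flow. For large $T$ and $0\le t\le T$,
\[
\supp\rho_h(t)\subset\{x\le-8D(1+t)\},\qquad\supp\rho_f(t)\subset\{x\ge-2D(1+t)\}.
\]
On the support of $f$, the force exerted by $h$ is exactly $-\tilde\sigma(t)e^{-x}$, where
\[
\tilde\sigma(t)=\frac12\int e^{x'}\rho_h(t,x')\,dx'\le\tfrac12\|h_0\|_{L^1}e^{-8D(1+t)} .
\]
Thus $\sigma\mapsto\tilde\sigma|_{[0,T_0]}$ maps the closed convex set $\Sigma$ into itself. The map is continuous, by Proposition \ref{prop:gev} and continuous dependence. Its image is uniformly Lipschitz in $t$, since the velocities in $\supp h$ are $O(D)$. Schauder's theorem provides a fixed point $\sigma$.

For this $\sigma$, the functions $f$ and $f^\sigma$ solve the same equation on $[0,T_0]$ with the same initial data. Hence they coincide, and $f$ satisfies \eqref{seed}. On $[T_0,T]$, the force exerted by $h$ on the support of $f$ is at most $e^{-T_0}$. Proposition \ref{prop:conc} now gives
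\[
N\ge T_*^\beta\|\rho_f(T_*)\|\gtrsim T^{\beta-1-\theta+2\gamma/3}.
\]
By \eqref{gain}, this is impossible for large $T$. \qed

\subsection{Proof of Proposition \ref{prop:scat}}
Let $t\ge2$. Since $E_f=G*\partial_x\rho_f$, we have $\|E_f\|\lesssim t^{-2}$ and $\|\partial_xE_f\|\lesssim t^{-3}$. Let $(\mathcal X,\mathcal V)$ be the characteristic flow starting at time $0$, and put $\mathcal Y=\mathcal X-t\mathcal V$. Then $\partial_t\mathcal V=E_f$ and $\partial_t\mathcal Y=-tE_f$. On $\supp f_0$, it follows that $|\mathcal Y|\lesssim\log t$ and that $\mathcal X/t$ converges at the rate $t^{-1}\log t$.

The variational equation gives $|\nabla\mathcal X|\lesssim t$, and then $|\nabla\mathcal V|\lesssim1$ and $|\nabla\mathcal Y|\lesssim\log t$. The finite-time wave operator $(\mathcal Y,\mathcal V)$ preserves area, so its inverse also has derivatives of size $O(\log t)$. Hence the profile satisfies $\|\nabla p(t)\|\lesssim\log t$.

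The function $\Psi_t(v)=\int_{-\infty}^{tv}G*\rho_f(t,x)\,dx$ is the distribution function of $(\mathcal X(t,z)+x')/t$ under the measure $f_0(z)G(x')\,dz\,dx'$. Therefore $\|\Psi_t-\Psi_{t'}\|_{L^1}\lesssim t^{-1}\log t$ for $t'\ge t$. Moreover, $\Psi_t''=\mathbf A_t$ and $\|\Psi_t'''\|\lesssim1$. The interpolation inequality $\|\Psi''\|\lesssim\|\Psi\|_{L^1}^{1/4}\|\Psi'''\|^{3/4}$ shows that $\mathbf A_\infty$ exists, with
\[
\|\mathbf A_t-\mathbf A_\infty\|\lesssim(t^{-1}\log t)^{1/4}.
\]
Finally, put $y=x-\mathbf A_\infty(v)\log t$. By \eqref{profile},
\[
\frac d{dt}\,p(t,y,v)=\frac{\mathbf A_t(v+y/t)-\mathbf A_\infty(v)}t\,\partial_yp-E_f(t,y+tv)\,\partial_vp .
\]
Since $|y|\lesssim\log t$ on the support of $p$, the right side is $O(t^{-6/5})$. Integration in time completes the proof. \qed

\begin{remark}[Technical comment]
The constant $2$ in Lemma \ref{lem:lip} is essential to Section \ref{sec4}. It lets the distance between the two flows grow at a rate close to $\sqrt2\,\Lambda'$, whereas the residual, being quadratic in the correction, grows at a rate of at least $1.7\,\Lambda'$. With the constant $4$, obtained by estimating the two terms of \eqref{split} separately, Step 2 would not close.
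\end{remark}

\end{document}
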